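\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{obs}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Gl}{\mathcal S}
\newcommand{\As}{{\A^{1*}}}
\newcommand{\ddA}{\Delta_{\A^1}}
\newcommand{\ddAp}{\Delta_{\A^{1*}}}
\newcommand{\D}{\mathcal D_{\mathbb G_m}}
\newcommand{\Dz}{\mathcal D_{K_0}}
\newcommand{\Di}{\mathcal D_{K_\infty}}
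\newcommand{\Hol}{\mathcal{H}ol}
\newcommand{\Loc}{{\Hol(U_p)}}
\newcommand{\Locc}{{\Hol(U_p^*)}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\finmod}{\mathbf{Mod}(\cO)_{\mathrm{fin}}}
\newcommand{\Mel}{\M^{(0,p+\Z)}}
\newcommand{\Meli}{\M^{(\infty,p+\Z)}}
\newcommand{\jj}{\mathring{\jmath}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the gluing theorem for difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of Herrad\'on Cueto's theorem that a holonomic difference module on the affine line can be glued from its local type at an orbit and its restriction to the complement of that orbit. We place the glued module in a four-term exact sequence, from which both of its restrictions can be read off. We also give a direct proof of the companion theorem on the local Mellin transform. Both proofs start from the definitions.
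\end{abstract}

\section{Statements}

The subject of this note is the local theory of difference modules, that is, of left modules over the ring $\ddA=\C[z]\langle\tau,\tau^{-1}\rangle$ in which $\tau f(z)=f(z-1)\tau$. In \cite{H1}, Herrad\'on Cueto attaches to a holonomic difference module a local type at every orbit $p+\Z$, and proves two theorems about it. The main one is a gluing theorem. The second constructs a local Mellin transform, which relates the local type to the formal behavior of a $D$-module at $0$ and $\infty$. We reprove both in their original generality, without using any result of \cite{H1}.

The proof of the gluing theorem in \cite[\S6]{H1} writes down an inverse functor. It then checks by hand, separating torsion from torsion-free parts, that this functor produces holonomic modules and that each comparison map is injective and surjective. Surjectivity on the formal disk rests on the factorization $\GL_n(\C((\pi)))=\GL_n(\C[[\pi]])\GL_n(\C[\pi^{\pm1}])$. A version for virtually cyclic groups acting on curves, which we do not treat, is proved in \cite[Theorem 3.8]{H2}. The argument there begins by showing that restriction to the disk is an exact functor and that the gluing data form an abelian category. We need neither of these two facts, nor the factorization.

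We keep the inverse functor of \cite{H1} and replace the verification. Gluing data consist of a module $N$ away from the orbit, a module $A$ on the disk and a map $\alpha$ from $A$ to the formal fiber of $N$. We observe that the glued module $M$ sits in an exact sequence of difference modules
\[
0\longrightarrow\bigoplus_{\Z}\ker\alpha\longrightarrow M\longrightarrow N\longrightarrow\bigoplus_{\Z}\coker\alpha .
\]
Away from the orbit the outer terms vanish, so $M$ restricts to $N$. On the disk they become $\ker\alpha$ and $\coker\alpha$, so $M$ restricts to $A$ by the five lemma. A module vanishes when both of its restrictions do, and this one fact gives both the holonomicity of $M$ and the other half of the equivalence.

The kernel and the image of $M\to N$ are already described in \cite[Lemma 6.1]{H1}. What we add is the fourth term, which lets flatness compute the formal fiber of $M$. The general pattern is borrowed from the formal gluing of modules over a commutative ring, due to Artin and to Beauville and Laszlo (see \cite{Bh,BL}), although their theorems are not used.

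For the local Mellin transform, the formula for the functor comes from \cite[\S5]{H1}, as does the use of adjunctions, which there follows \cite{Ar}. In place of the categories of inverse limits of torsion modules developed in loc.\ cit., we use the classical lattice argument for regular singular connections (see \cite[Chapter 3]{PS}), which we give in full. It is remarked in \cite{H1} that one could instead quote the Levelt--Turrittin classification. The local Mellin transforms with target $z=\infty$ are a separate matter, for which see \cite{GL}.

\subsection{The local type and gluing}

Fix $p\in\C$ and let $\pi=z-p$. We write
\[
R=\C[z],\qquad R^*=R\big[(\pi-i)^{-1}:i\in\Z\big],\qquad \cO=\C[[\pi]],\qquad K=\C((\pi))=\cO\otimes_RR^*,
\]
and $\ddAp=R^*\langle\tau,\tau^{-1}\rangle$. A module over $\ddA$ or $\ddAp$ is \textbf{holonomic} if it is finitely generated and each of its elements has nonzero annihilator. Such modules form the categories $\Hol(\ddA)$ and $\Hol(\ddAp)$. For an $R$-module $M$ we put
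\[
M|_\As=R^*\otimes_RM,\qquad M_p=\cO\otimes_RM .
\]
Both functors are exact, and the first one takes $\ddA$-modules to $\ddAp$-modules.

A \textbf{lattice} in an $\cO$-module $A$ is a free submodule of finite rank with torsion quotient. The module $A$ itself may have torsion. Consider triples $(A^l,A,A^r)$ in which $A^l$ and $A^r$ are lattices in $A$. A morphism of triples is an $\cO$-linear map $g:A\to B$ with $g(A^\star)\subseteq B^\star$, where from now on $\star$ stands for each of $l$ and $r$. Let $\Loc$ be the category of triples with $A$ finitely generated, and let $\Locc$ be the category of triples with $A$ a finite dimensional $K$-vector space. Replacing $A$ by $K\otimes_\cO A$ and the lattices by their images is a functor $\Loc\to\Locc$.

Let $\Gl(M)$ be the set of finitely generated $R$-submodules $L\subseteq M$ for which $M/L$ is torsion over $R$. The \textbf{local type} of a holonomic module $M$, over either ring, is the triple
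\[
(M^l,M_p,M^r)=\big((\tau^nL)_p,\;M_p,\;(\tau^{-n}L)_p\big),\qquad L\in\Gl(M),\quad n\gg0 .
\]
It is denoted $M|_{U_p}$ over $\ddA$ and $M|_{U_p^*}$ over $\ddAp$. In Section~\ref{sec:disk} we check that it is well defined and that the following square commutes up to natural isomorphism:
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=5em,ampersand replacement=\&]
\Hol(\ddA)\arrow[r,"|_{\As}"]\arrow[d,"|_{U_p}"] \& \Hol(\ddAp)\arrow[d,"|_{U_p^*}"]\\
\Loc\arrow[r,"K\otimes_{\cO}-"] \& \Locc.
\end{tikzcd}
\end{equation}

\begin{THEOREM}[{\cite[Theorem 1]{H1}}]\label{thm:gluing}
The functor $G:\Hol(\ddA)\to\Loc\times_\Locc\Hol(\ddAp)$ induced by \eqref{eq:square} is an equivalence of categories.
\end{THEOREM}

\subsection{The Mellin transform and vanishing cycles}

Let $\D=\C[x^{\pm1}]\langle\partial_x\rangle$ and $\theta=x\partial_x$. The Mellin transform $\M$ regards a $\D$-module as a $\ddA$-module through $\tau=x$ and $z=\theta$. Let $\Dz=\C((x))\langle\partial_x\rangle$. The category $\Hol(\Dz)^{\reg,(p)}$ consists of the $\Dz$-modules which are finite dimensional over $\C((x))$ and contain a $\theta$-stable $\C[[x]]$-lattice $\Lambda$ such that the eigenvalues of $\theta$ on $\Lambda/x\Lambda$ lie in $p+\Z$. Using $y=x^{-1}$, $y\partial_y=-\theta$ and $-p$ in place of $x$, $\theta$ and $p$, we obtain $\Di$ and $\Hol(\Di)^{\reg,(-p)}$. The forgetful functors to $\D$-modules are denoted $\jj_{0*}$ and $\jj_{\infty*}$.

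Let $\finmod$ be the category of $\cO$-modules of finite length. For $T\in\finmod$, consider the difference modules
\[
\iota^\to_{p!}T=\C((\tau))\otimes_\C T,\qquad \iota^\gets_{p!}T=\C((\tau^{-1}))\otimes_\C T,\qquad\text{with}\quad z\sum_i\tau^it_i=\sum_i\tau^i\,(z+i)t_i .
\]

\begin{THEOREM}[{\cite[Theorem 2]{H1}}]\label{thm:mellin}
There are equivalences
\[
\Mel:\Hol(\Dz)^{\reg,(p)}\longrightarrow\finmod,\qquad \Meli:\Hol(\Di)^{\reg,(-p)}\longrightarrow\finmod
\]
and natural isomorphisms
\[
\M(\jj_{0*}V)\cong\iota^\to_{p!}\big(\Mel V\big),\qquad \M(\jj_{\infty*}V)\cong\iota^\gets_{p!}\big(\Meli V\big),
\]
which are homeomorphisms for the $\tau$-adic and the $\tau^{-1}$-adic topology respectively. The existence of such isomorphisms characterizes the two functors up to natural isomorphism.
\end{THEOREM}

The \textbf{vanishing cycles} of $M\in\Hol(\ddA)$ are the finite length modules $\Phi^\star_{p+\Z}M=M_p/M^\star$. For a $\D$-module $\cF$, let $\Psi_0\cF$ and $\Psi_\infty\cF$ be its extensions of scalars from $\C[x^{\pm1}]$ to $\C((x))$ and $\C((y))$. As in \cite{H1}, we write $W\mapsto W^{\reg,(p)}$ for the left adjoint to the inclusion of $\Hol(\Dz)^{\reg,(p)}$ in the category of holonomic $\Dz$-modules, and similarly at $\infty$.

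\begin{corollary}[\cite{H1}]\label{cor:cycles}
For holonomic $\D$-modules $\cF$ we have, naturally in $\cF$,
\[
\Phi^l_{p+\Z}(\M\cF)\cong\Mel\big((\Psi_0\cF)^{\reg,(p)}\big),\qquad
\Phi^r_{p+\Z}(\M\cF)\cong\Meli\big((\Psi_\infty\cF)^{\reg,(-p)}\big).
\]
\end{corollary}

\section{Difference modules}\label{sec:modules}

\subsection{Modules supported on an orbit}

\begin{obs}\label{obs:orbit}
Let $C$ be a $\ddA$-module with $C|_\As=0$, so that each element is killed by a polynomial with roots in $p+\Z$. Then $C=\bigoplus_{i\in\Z}C_{(i)}$, where $C_{(i)}$ is the generalized eigenspace of $z$ for the eigenvalue $p+i$, and $C_{(i)}=\tau^iC_{(0)}$. Moreover $C_p=C_{(0)}$, because $\pi-i$ is a unit of $\cO$ for $i\neq0$ and $\cO/\pi^n\cO=R/\pi^nR$ for all $n$. In particular, if also $C_p=0$, then $C=0$.
\end{obs}

Applying the last sentence to a kernel or a cokernel, we obtain the following lemma.

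\begin{lemma}\label{lem:detect}
A morphism $f$ of $\ddA$-modules is injective (resp.\ surjective) if both $f|_\As$ and $f_p$ are.\qed
\end{lemma}

\begin{construction}\label{con:sequences}
For an $\cO$-module $A$, the sequences $a=(a_i)_{i\in\Z}$ in $A$ form a $\ddA$-module $A^\Z$, with
\[
(za)_i=(z+i)a_i,\qquad(\tau a)_i=a_{i-1}.
\]
The sequences of finite support form a submodule $A^{(\Z)}$. Since $\tau^{-i}z=(z+i)\tau^{-i}$, every $\ddA$-module $M$ has a natural $\ddA$-linear map
\[
\rho=(\rho_i)_{i\in\Z}:M\longrightarrow(M_p)^\Z,\qquad\rho_i(m)=1\otimes\tau^{-i}m .
\]
\end{construction}

If $T$ is a torsion $\cO$-module, the $i$-th summand of $T^{(\Z)}$ is the generalized eigenspace of $z$ for $p+i$. Hence, by Observation~\ref{obs:orbit},
\begin{equation}\label{eq:delta}
T^{(\Z)}|_\As=0,\qquad\text{and}\qquad (T^{(\Z)})_p\cong T\quad\text{via}\quad1\otimes t\mapsto t_0 .
\end{equation}

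\subsection{Holonomic modules}

The \textbf{rank} of $M$ is the dimension of $\C(z)\otimes_RM$. Note that $M$ and $M|_\As$ have the same rank.

\begin{lemma}\label{lem:holonomic}\leavevmode
\begin{enumerate}
\item A finitely generated module over $\ddA$ or $\ddAp$ is holonomic if and only if it has finite rank. In particular, $|_\As$ preserves holonomicity.
\item A $\ddA$-module $M$ is holonomic if $M|_\As\in\Hol(\ddAp)$ and $M_p$ is finitely generated over $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item Suppose that $s$ is killed by $\sum_{j=a}^bP_j\tau^j$, with $P_aP_b\ne0$. Multiplying this relation by powers of $\tau$ shows that, over $\C(z)$, each translate $\tau^is$ is a combination of the $b-a$ preceding translates, and also of the $b-a$ following ones. So the translates of each generator of a holonomic module span a finite dimensional space, and the rank is finite. Conversely, if the rank is finite, the translates of any $s$ are linearly dependent over $R$, and a dependence is a nonzero operator killing $s$.

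\item Choose finitely many elements of $M$ whose images generate $M|_\As$ over $\ddAp$ and $M_p$ over $\cO$. The map $\ddA^k\to M$ that they define is surjective by Lemma~\ref{lem:detect}. Now apply part 1.\qedhere
\end{enumerate}
\end{proof}

\section{The two lattices on the formal disk}\label{sec:disk}

In this section we check that the square \eqref{eq:square} makes sense (compare \cite[\S3.1]{H1}), and we characterize $M^l$ and $M^r$ without reference to a choice of $L$. For $L\in\Gl(M)$, put $L_i=(\tau^{-i}L)_p\subseteq M_p$. This is the $\cO$-span of the images under $\rho_i$ of any set of generators of $L$.

\begin{proposition}\label{prop:lattices}
Let $M$ be a $\ddA$-module of finite rank.
\begin{enumerate}
\item There are lattices $M^l,M^r\subseteq M_p$ such that every $L\in\Gl(M)$ has $L_i=M^l$ for $i\ll0$ and $L_i=M^r$ for $i\gg0$.
\item $M^l$ is the smallest $\cO$-submodule $B\subseteq M_p$ such that each $m\in M$ has $\rho_i(m)\in B$ for $i\ll0$ (with a bound depending on $m$). The same holds for $M^r$ with $i\gg0$.
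\item A morphism $f:M\to N$ of $\ddA$-modules of finite rank satisfies $f_p(M^\star)\subseteq N^\star$, with equality if $\coker f$ is torsion over $R$.
\item If $M$ is finitely generated over $\ddA$, then $M_p$ is finitely generated over $\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
A maximal $R$-linearly independent subset of $M$ spans a member of $\Gl(M)$ which is free. By enlarging it, we see that any finite subset of $M$ lies in some member of $\Gl(M)$.
\begin{enumerate}
\item Given $L,L'\in\Gl(M)$, choose $0\neq P\in R$ with $PL\subseteq L'$ and $PL'\subseteq L$. We have $\rho_i(Pm)=P(z+i)\rho_i(m)$, and $P(z+i)$ is a unit of $\cO$ unless $P(p+i)=0$. Hence $L_i=L'_i$ for all but finitely many $i$. The case $L'=\tau^{-1}L$ gives $L_i=L_{i+1}$ for all but finitely many $i$. So the sequence $(L_i)$ is eventually constant in both directions, with limits independent of $L$. Taking $L$ free shows that these limits are lattices.

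\item Each $m$ lies in some $L\in\Gl(M)$, so $\rho_i(m)\in L_i=M^l$ for $i\ll0$. If $B$ has the stated property, applying it to finitely many generators of $L$ gives $M^l=L_i\subseteq B$ for $i\ll0$. The argument for $M^r$ is the same.

\item For $L\in\Gl(M)$, choose $L'\in\Gl(N)$ containing $f(L)$. Then $f_p(L_i)\subseteq L'_i$ for all $i$. If $\coker f$ is torsion, we can take $L'=f(L)$, and equality holds.

\item If $L\in\Gl(M)$ contains generators of $M$, then $M_p=\sum_iL_i$. By part 1, this sum has only finitely many distinct terms.\qedhere
\end{enumerate}
\end{proof}

It follows that $|_{U_p}$ is a functor $\Hol(\ddA)\to\Loc$. A module $N\in\Hol(\ddAp)$ is a $\ddA$-module of finite rank, and $N_p$ is a $K$-vector space spanned by $N^l$, so $|_{U_p^*}$ is a functor $\Hol(\ddAp)\to\Locc$. Finally, part 3 applied to $M\to M|_\As$ shows that the natural isomorphism $K\otimes_\cO M_p\cong(M|_\As)_p$ identifies the lattices on the two sides. Thus \eqref{eq:square} commutes.

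This is all that Theorem~\ref{thm:gluing} requires. Its proof, in Section~\ref{sec:proof}, is independent of Section~\ref{sec:mellin}.

\section{The local Mellin transform}\label{sec:mellin}

In the notation of Construction~\ref{con:sequences}, $\iota^\to_{p!}T$ is the submodule of $T^\Z$ formed by the sequences which vanish for $i\ll0$, and $\iota^\gets_{p!}T$ is formed by those which vanish for $i\gg0$. We write the proofs at $x=0$ and abbreviate $\iota=\iota^\to_{p!}$. To obtain the proofs at $\infty$, use $y$ in place of $x$, noting that $\theta y=y(\theta-1)$, and exchange $l$ with $r$ and $i\ll0$ with $i\gg0$.

\subsection{The equivalence}

For a $\ddA$-module $V$, let $E(V)$ be the $\cO$-module of elements killed by a power of $z-p$. We regard $\Dz$-modules as $\ddA$-modules through $\M\circ\jj_{0*}$, so that $z$ acts as $\theta$.

\begin{lemma}\label{lem:fuchs}
If $V\in\Hol(\Dz)^{\reg,(p)}$, then a $\C$-basis of $E(V)$ is a $\C((x))$-basis of $V$.
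\end{lemma}

\begin{proof}
Let $\Lambda$ be a lattice as in the definition. We first arrange that $p$ is the only eigenvalue of $\theta$ on $\Lambda/x\Lambda$. Given an eigenvalue $c$, let $\Lambda'\subseteq\Lambda$ be the preimage of the sum of the other generalized eigenspaces. It is a $\theta$-stable lattice, and $\Lambda'/x\Lambda'$ is an extension of $\Lambda'/x\Lambda$ by $x\Lambda/x\Lambda'$. Since $\theta x=x(\theta+1)$, passing from $\Lambda$ to $\Lambda'$ replaces $c$ by $c+1$ and keeps the other eigenvalues. Finitely many such steps make all the eigenvalues equal, and multiplying the lattice by a power of $x$ makes them equal to $p$.

Now $\theta-p$ is bijective on $x^i\Lambda/x^{i+1}\Lambda$ for every $i\ne0$. Hence it is injective on $V/\Lambda$ and, by completeness, bijective on $x\Lambda$. So $E(V)\subseteq\Lambda$ and $E(V)\cap x\Lambda=0$. Choose $d$ with $(\theta-p)^d\Lambda\subseteq x\Lambda$. For any $v\in\Lambda$ there is a $w\in x\Lambda$ with $(\theta-p)^dw=(\theta-p)^dv$, and then $v-w\in E(V)$. Therefore $\Lambda=E(V)\oplus x\Lambda$, and by Nakayama's lemma a basis of $E(V)$ is a $\C[[x]]$-basis of $\Lambda$.
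\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mellin}]
Define $\Mel V=E(V)$, which has finite length by the lemma. For $T\in\finmod$, setting $x=\tau$ and $\theta=z$ makes $\iota T$ an object of $\Hol(\Dz)^{\reg,(p)}$, with lattice $\C[[x]]\otimes_\C T$. The operator $z-p$ acts on the $i$-th coordinate of $\iota T$ as $\pi+i$, which is nilpotent for $i=0$ and invertible otherwise. So $E(\iota T)=T$.

In the other direction, multiplication $\iota E(V)=\C((x))\otimes_\C E(V)\to V$ is natural in $V$, commutes with $\theta$ by the Leibniz rule, and is bijective by the lemma. As an isomorphism of finite dimensional $\C((x))$-vector spaces, it is a homeomorphism. Thus $E$ and $\iota$ are inverse equivalences, and we have the required isomorphism. If another functor $E'$ to $\finmod$ admits a natural isomorphism of $\ddA$-modules $V\cong\iota E'(V)$, applying $E$ gives $E(V)\cong E'(V)$.
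\end{proof}

\subsection{Vanishing cycles}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Let $M=\M\cF$ and $T\in\finmod$. A $\ddA$-linear map $h:M\to T^\Z$ satisfies $h(m)_i=h(\tau^{-i}m)_0$, and its $0$-th coordinate is $R$-linear. Hence $g\mapsto(g\rho_i)_i$ is a bijection from $\Hom_\cO(M_p,T)$ to $\Hom_{\ddA}(M,T^\Z)$. By Proposition~\ref{prop:lattices}(2), the map $(g\rho_i)_i$ takes values in $\iota T$ exactly when $M^l\subseteq\ker g$. This gives the first of the natural isomorphisms
\begin{align*}
\Hom_\cO(\Phi^l_{p+\Z}M,T)&\cong\Hom_{\ddA}(M,\iota T)\cong\Hom_{\Dz}(\Psi_0\cF,\iota T)\\
&\cong\Hom_{\Dz}\big((\Psi_0\cF)^{\reg,(p)},\iota T\big)\cong\Hom_\cO\big(\Mel((\Psi_0\cF)^{\reg,(p)}),T\big).
\end{align*}
The others come from extension of scalars, from the definition of $(-)^{\reg,(p)}$, and from the fact that $\Mel$ is inverse to $\iota$. We conclude by Yoneda's lemma.
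\end{proof}

\section{Proof of Theorem \ref{thm:gluing}}\label{sec:proof}

An object of $\Loc\times_\Locc\Hol(\ddAp)$ consists of a triple $(A^l,A,A^r)\in\Loc$, a module $N\in\Hol(\ddAp)$ and an isomorphism $K\otimes_\cO A\cong N_p$ which identifies the lattices. Giving this isomorphism amounts to giving an $\cO$-linear map
\[
\alpha:A\longrightarrow N_p
\]
with torsion kernel and cokernel, such that $\alpha(A^\star)=N^\star$. Since $A^\star$ is free, $\alpha$ maps it \emph{bijectively} onto $N^\star$. We denote such an object by $X=(A,N,\alpha)$. A morphism $X\to X'$ is a pair of morphisms $g:A\to A'$ and $h:N\to N'$ with $\alpha'g=h_p\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
As in \cite{H1}, define
\[
F(X)=\big\{(a,n)\in A^\Z\oplus N:\ \alpha(a_i)=\rho_i(n)\text{ for all }i,\ \ a_i\in A^l\text{ for }i\ll0,\ \ a_i\in A^r\text{ for }i\gg0\big\}.
\]
Since $\rho$ is $\ddA$-linear, this is a $\ddA$-submodule of $A^\Z\oplus N$, and it is functorial in $X$. We show that $F$ is inverse to $G$.

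\medskip\noindent\emph{Step 1: the exact sequence.}
Let $M=F(X)$, $T=\ker\alpha$ and $Q=\coker\alpha$. Consider the $\ddA$-linear maps
\begin{equation}\label{eq:four}
0\longrightarrow T^{(\Z)}\xrightarrow{\ t\mapsto(t,0)\ }M\xrightarrow{\ q\ }N\xrightarrow{\ \bar\rho\ }Q^{(\Z)},
\end{equation}
where $q(a,n)=n$ and $\bar\rho$ is $\rho$ modulo $\alpha(A)$. Let $n\in N$. By Proposition~\ref{prop:lattices}(2), $\rho_i(n)$ has a unique lift to $A^l$ for $i\ll0$ and a unique lift to $A^r$ for $i\gg0$. The existence of these lifts shows that $\bar\rho(n)$ has finite support. If $\bar\rho(n)=0$, we can also lift the finitely many remaining $\rho_i(n)$ to $A$, so $n\in q(M)$; and $\bar\rho q=0$ by the definition of $M$. The uniqueness of the lifts, for $n=0$, shows that $\ker q=T^{(\Z)}$. So \eqref{eq:four} is exact.

\medskip\noindent\emph{Step 2: $F(X)$ is holonomic and $GF(X)\cong X$.}
Apply $|_\As$ to \eqref{eq:four}. The outer terms vanish by \eqref{eq:delta}, so $q|_\As:M|_\As\to N$ is an isomorphism. Next apply $\cO\otimes_R-$. By \eqref{eq:delta} again, the result is the top row of the diagram
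\[
\begin{tikzcd}[ampersand replacement=\&]
0\arrow[r] \& T\arrow[r]\arrow[d,equal] \& M_p\arrow[r,"q_p"]\arrow[d,"\varepsilon"] \& N_p\arrow[r]\arrow[d,equal] \& Q\arrow[d,equal]\\
0\arrow[r] \& T\arrow[r] \& A\arrow[r,"\alpha"] \& N_p\arrow[r] \& Q,
\end{tikzcd}
\]
where $\varepsilon$ is induced by the $R$-linear map $(a,n)\mapsto a_0$. Both rows are exact. The middle square commutes because $\alpha(a_0)=\rho_0(n)=1\otimes n$, and the outer squares commute because the isomorphism in \eqref{eq:delta} is the $0$-th coordinate. By the five lemma, $\varepsilon$ is an isomorphism. In particular, $M$ is holonomic, by Lemma~\ref{lem:holonomic}(2).

It remains to compare the lattices. We have $\varepsilon(\rho_i(a,n))=a_i$, so Proposition~\ref{prop:lattices}(2), with $B=\varepsilon^{-1}(A^\star)$, gives $\varepsilon(M^\star)\subseteq A^\star$. Since $\coker q$ is torsion, Proposition~\ref{prop:lattices}(3) gives $\alpha\varepsilon(M^\star)=q_p(M^\star)=N^\star$. As $\alpha:A^\star\to N^\star$ is bijective, $\varepsilon(M^\star)=A^\star$. Thus $c_X=(\varepsilon,q|_\As)$ is an isomorphism $GF(X)\to X$, natural in $X$.

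\medskip\noindent\emph{Step 3: $M\cong FG(M)$ for every $M\in\Hol(\ddA)$.}
By Proposition~\ref{prop:lattices}(2), the formula $\eta(m)=(\rho(m),1\otimes m)$ defines a natural morphism $\eta:M\to FG(M)$. The composite $c_{G(M)}\circ G(\eta)$ is the identity of $G(M)$, since it fixes the elements $1\otimes m$ both in $M_p$ and in $M|_\As$. By Step 2, $G(\eta)$ is therefore an isomorphism, and by Lemma~\ref{lem:detect} so is $\eta$.
\end{proof}

\begin{remark}
All we have used about $\cO$ is that it is a discrete valuation ring containing $R$, with uniformizer $\pi$, residue field $\C$ and fraction field $K$. The proof therefore applies unchanged to $\cO=\C[z]_{(\pi)}$ and $K=\C(z)$. This gives the variant of Theorem~\ref{thm:gluing} with stalks in place of formal fibers, which in \cite[\S3.1]{H1} is deduced by a further descent argument.
\end{remark}

\end{document}
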